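\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\Sch{\mathbb S_q(n,d)}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cI{\mathcal I}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L^{n,d}_{E,q}}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\cZ{\mathcal Z}
\newcommand\bd{{\mathbf d}}
\newcommand\bF{{\mathbf F}}
\newcommand\bP{{\mathbf P}}
\newcommand\g{\mathfrak g}
\newcommand\pnd{\mathcal P_{n,d}}
\newcommand\qnd{\mathcal Q_{n,d}}
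\newcommand\tA{\widetilde A}
\newcommand\x{\times}
\newcommand\ten{\otimes}
\newcommand\eps{\varepsilon}
\newcommand\IC{\on{IC}}
\newcommand\Mon{\on{Mon}}
\newcommand\Res{\on{Res}}
\newcommand\SSu{\on{SS}}
\newcommand\tr{\on{tr}}
\newcommand\re{\on{Re}}
\newcommand\Rk{\medskip\noindent{\bf Remark.}\quad}

\begin{document}

\title[A quantum version of Ginzburg's construction]{A quantum version of Ginzburg's lagrangian construction of representations of $GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{BG} A.~Braverman and D.~Gaitsgory computed the Fourier transform of the perverse sheaf that underlies Ginzburg's construction of representations of $GL(n,\CC)$, and so obtained an action of the group on this sheaf. The quantum group, from which Ginzburg's construction originates, is invisible in their picture.

We prove their theorem for the quantum group, with any invertible parameter $q$ in any noetherian coefficient ring of finite global dimension. The parameter enters as a monodromy on the enhanced nilpotent cone. The endomorphism algebra of the deformed sheaf is always the $q$-Schur algebra. Over a field, the multiplicity spaces of its summands are irreducible representations of quantum $GL(n)$, also at roots of unity. Over $\ZZ[q,q^{-1}]$ the direct sum is replaced by a filtration whose multiplicity spaces are the dual Weyl modules.
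\end{abstract}
\maketitle

\section{Introduction}

\subsection{The combinatorics}
We fix positive integers $n$ and $d$, a commutative noetherian ring $R$ of finite global dimension, and $q\in R^\x$. The universal example is $\cZ=\ZZ[q,q^{-1}]$. The setting of \cite{BG} is $R=\CC$, $q=1$. We call $(R,q)$ \emph{generic} if $R$ is a field and $q^i\ne1$ for $1\le i\le d$.

Let $E=E_1\oplus\dots\oplus E_n$, where the $E_i$ are free $R$-modules of rank one, and let $T$ be the diagonal torus. Let $\qnd$ be the set of compositions $\bd=(d_1,\dots,d_n)$ of $d$ with $d_i\ge0$, and put $E^\bd=\bigotimes_iE_i^{\ten d_i}$. Let $\pnd$ be the set of partitions of $d$ with all parts at most $n$.

The Hecke algebra $H_d$ is the quotient of the group algebra of the braid group $B_d$ by the relations
\begin{equation}\label{hecke}
(\sigma_i-1)(q\sigma_i+1)=0 .
\end{equation}
It has the \emph{trivial} character $\sigma_i\mapsto1$ and the \emph{sign} character $\sigma_i\mapsto-q^{-1}$. Put $B_\bd=\prod B_{d_i}$ and $H_\bd=\bigotimes H_{d_i}$. The algebra $H_d$ acts on $E^{\ten d}$ as follows: on adjacent factors $a\in E_i$, $b\in E_j$, the generator $q\sigma$ takes $a\ten b$ to
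$$b\ten a\ \ (i<j),\qquad q\,a\ten b\ \ (i=j),\qquad q\,b\ten a+(q-1)a\ten b\ \ (i>j).$$
Then, with $H_\bd$ acting trivially on $E^\bd$,
\begin{equation}\label{tensor}
E^{\ten d}=\bigoplus_{\bd\in\qnd}H_d\ten_{H_\bd}E^\bd .
\end{equation}

We recall some facts from \cite{DD,DJ,Do2}. Modules over the $q$-Schur algebra $\Sch=\on{End}_{H_d}(E^{\ten d})$ are the polynomial representations of degree $d$ of quantum $GL(n)$. For $\bP\in\pnd$ let $V(\bP)$ be the dual Weyl module whose highest weight is the transposed partition $\bP^t$. If $R$ is a field, $V(\bP)$ has an irreducible socle $L(\bP)$, and there is a $T$-equivariant isomorphism of $H_d$-modules
\begin{equation}\label{young}
E^{\ten d}\simeq\bigoplus_{\bP\in\pnd}\rho(\bP)\ten L(\bP).
\end{equation}
The Young modules $\rho(\bP)$ are indecomposable, pairwise non-isomorphic and independent of $n$. In the generic case $H_d$ is split semisimple, the $\rho(\bP)$ are irreducible, and $V(\bP)=L(\bP)=\on{Hom}_{H_d}(\rho(\bP),E^{\ten d})$.

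\subsection{The enhanced nilpotent cone}
Sheaves are constructible sheaves of $R$-modules in the classical topology. Let $G_d=GL(d,\CC)$, with Lie algebra $\g_d$ and nilpotent cone $\cN_d$. Their block diagonal parts are denoted $G_\bd$, $\g_\bd$, $\cN_\bd$. In general a subscript $d$ stands for the composition with one part.

Let $\cE_q$ be the rank one local system on $\CC^*$ with monodromy $q$. A perverse sheaf $A$ on a $G_\bd$-variety is \emph{$q$-equivariant} if its pull-back under the action map is isomorphic to $\det^*\cE_q\boxtimes A$. Over a field there are no such non-zero sheaves on $\cN_d$ unless $q^d=1$, since scalars act trivially. We therefore add a vector. Let $\cC_\bd$ be the category of $q$-equivariant perverse sheaves on $\cN_\bd\x\CC^d$.

The $G_d$-orbits of pairs $(x,v)\in\cN_d\x\CC^d$ have connected stabilizers and are numbered by pairs of partitions $(\mu;\nu)$ of total size $d$ \cite[2.3, 2.8]{AH}. Here $x$ has Jordan blocks of sizes $\mu_i+\nu_i$ with generators $g_i$, and $v=\sum x^{\nu_i}g_i$. For a partition $\bP$ with $r$ diagonal boxes, let $\cO_\bP$ be the orbit given by its Frobenius coordinates
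\begin{equation}\label{frob}
\mu_i=\bP_i-i+1,\qquad\nu_i=\bP^t_i-i\qquad(1\le i\le r).
\end{equation}
We shall see that in the generic case $\cO_\bP$ carries a unique irreducible $q$-equivariant local system. Its intersection cohomology sheaf is denoted $\IC_\bP$.

For $(y,v)\in\g_\bd\x\CC^d$ with blocks $(y_i,v_i)$ put
$$s_\bd(y,v)=\prod_i\det(v_i,y_iv_i,\dots,y_i^{d_i-1}v_i).$$
Let $U_\bd$ be the open set where $s_\bd\ne0$ and each $y_i$ has distinct eigenvalues. It is a principal $G_\bd$-bundle over a product of configuration spaces with fundamental group $B_\bd$. So a finitely generated $H_\bd$-module $M$ defines a local system $\underline M$ on $U_\bd$. Let $\cS_M$ be the Goresky--MacPherson extension of $s_\bd^*\cE_q\ten\underline M[\dim U_\bd]$ to $\g_\bd\x\CC^d$.

Let $\bF$ be the Fourier--Sato transform along $\g_\bd$, for the pairing $\tr(xy)$. The role of the delta-sheaf at zero will be played by
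$$\delta_\bd=\bF(\cS_{\rm triv})\in\cC_\bd .$$
In the main cases it has a direct description.

\begin{Prop}\label{delta}
\begin{enumerate}
\item If $q=1$, then $\delta_\bd$ is the constant perverse sheaf on $0\x\CC^d$.
\item Let $R$ be a field and let $e\le\infty$ be the order of $q$. Then $\delta_d$ is the intersection cohomology sheaf of a rank one local system on the following orbit: $x$ has Jordan blocks $e,\dots,e,r$ with $1\le r\le e$, and $v$ spans the kernel of the last block.
\item Let $R=\cZ$. Then $\delta_d$ is obtained from a rank one local system on $\{x\text{ regular},\ 0\ne v\in\ker x\}$ by $!$-extension to all $v$, followed by $*$-extension to all $x$.
\end{enumerate}
In cases (2) and (3), $\delta_\bd=\delta_{d_1}\boxtimes\dots\boxtimes\delta_{d_n}$.
\end{Prop}

\subsection{The variety $Y_{n,d}$}\label{variety}
Let $X_{n,d}$ be the variety of flags $\cV=(0=V_0\subset\dots\subset V_n=\CC^d)$. Its components $X^\bd_{n,d}$ are given by $\dim V_i/V_{i-1}=d_i$. Let $Y_{n,d}$ be the variety of quadruples
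$$(\cV,x,v,u)\in X_{n,d}\x\g_d\x\CC^d\x\CC$$
such that $x$ preserves $\cV$ and $x-iu$ is nilpotent on $V_i/V_{i-1}$ for $i=1,\dots,n$. Forgetting the flag gives a proper map $\pi$ from the fiber $\{u=0\}$ to $\cN_d\x\CC^d$.

Let $z\in\g_\bd$ be equal to the integer $i$ on the $i$-th block. The part of $Y_{n,d}$ that lies over $X_{n,d}^\bd$ and has $u\ne0$ is identified with
$$\CC^*\x\bigl(G_d\x^{G_\bd}(\cN_\bd\x\CC^d)\bigr).$$
Namely, the point $(u,g,x',v')$ has $x=ug(z+x')g^{-1}$ and $v=gv'$, and the flag is determined by $x$ and $u$. Hence every $A\in\cC_\bd$ induces a $q$-equivariant perverse sheaf $\tA$ on this part, constant along $\CC^*$.

We normalize the nearby and vanishing cycle functors $\psi$, $\phi$ so that they preserve perversity, and we put
$$\cL=\bigoplus_{\bd\in\qnd}\psi_u(\widetilde\delta_\bd)\ten E^\bd .$$
The torus $T$ acts through the factors $E^\bd$.

If $q=1$, then $\widetilde\delta_\bd$ is the constant sheaf on the locus where $x=iu$ on $V_i/V_{i-1}$. This locus is smooth over the whole $u$-line, with special fiber $T^*X^\bd_{n,d}\x\CC^d$. So in this case $\cL$ is the sheaf $\mathcal L^{n,d}_E$ of \cite{BG} times the constant perverse sheaf on $\CC^d$.

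\subsection{The main result}
For $R=\CC$ and $q=1$ the next statement is the main theorem of \cite{BG}, in the equivalent form in which it is proved there.

\begin{Thm}\label{main}
For every $(R,q)$ there is a canonical $T$-equivariant isomorphism
$$\pi_*(\cL)\simeq\bF(\cS_{E^{\ten d}}).$$
It identifies $\on{End}(\pi_*\cL)$ with the $q$-Schur algebra $\Sch$.
\end{Thm}

Thus the quantum group acts on $\pi_*\cL$, and no generators or relations are needed to define the action. The decomposition $\bigoplus\IC_\bP\ten V(\bP)$ of \cite{BG} takes the following form. A perverse sheaf over $\cZ$ is called \emph{flat} if it stays perverse after derived extension of scalars to every $(R,q)$.

\begin{Thm}\label{decomp}
\begin{enumerate}
\item If $(R,q)$ is generic, there is a canonical $\Sch$-linear isomorphism
$$\pi_*(\cL)\simeq\bigoplus_{\bP\in\pnd}\IC_\bP\ten V(\bP).$$
\item If $R$ is any field, there is a $T$-equivariant isomorphism
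$$\pi_*(\cL)\simeq\bigoplus_{\bP\in\pnd}\mathcal T_\bP\ten L(\bP),$$
where the $\mathcal T_\bP$ are indecomposable, pairwise non-isomorphic and independent of $n$.
\item If $R=\cZ$, then $\pi_*\cL$ has a canonical $\Sch$-stable filtration with
$$\on{gr}\pi_*(\cL)\simeq\bigoplus_{\bP\in\pnd}\cI_\bP\ten V(\bP).$$
The sheaves $\cI_\bP$ are flat, and every generic specialization of $\cI_\bP$ is $\IC_\bP$.
\end{enumerate}
\end{Thm}

Taking stalks in (1), we get the analogue of Ginzburg's theorem \cite{Gi}.

\begin{Cor}
Let $(R,q)$ be generic, $\bP\in\pnd$ and $a\in\cO_\bP$. Then $H^i(\pi^{-1}(a),\cL)$ vanishes for $i>-\dim\cO_\bP$ and is isomorphic to $V(\bP)$ for $i=-\dim\cO_\bP$. The part of the fiber over $X^\bd_{n,d}$ gives the weight space $V(\bP)_\bd$.
\end{Cor}

\Rk The range in (1) cannot be enlarged. If $R$ is a field, $q\neq1$ and $n\ge d$, then $H_d$ is a summand of $E^{\ten d}$. So by Theorem \ref{main} the sheaf $\pi_*\cL$ is semisimple only in the generic case. One feature of $q=1$ that we do not deform is the basis of $V(\bP)$ given by irreducible components.

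\subsection{Earlier work}
Nothing new is claimed for $q=1$, where the argument of \cite{BG} works over any ring. For modular coefficients see \cite{Ma,AM}, and for other extensions with $q=1$ see \cite{Na,DM,Ya}. The quantum group was realized on functions over finite fields in \cite{BLM} and on equivariant $K$-theory in \cite{GV}.

Twisted equivariant $D$-modules on $\g_d\x\CC^d$ and on its group version were studied in \cite{GG,FG}. For generic twisting, Bellamy and Ginzburg \cite{BeG} showed that the mirabolic Harish-Chandra module is a minimal extension, which is parallel to our case $\bd=(1,\dots,1)$. Bellamy and Boos \cite{BB} determined when the $D$-module version of $\cC_d$ is semisimple.

Braverman, Finkelberg and Travkin \cite{BFT} treat a closely related category of twisted sheaves, with its nearby cycle product. For transcendental $q\in\CC$ they identify it with representations of quantum $GL(N-1|N)$. For such $q$, Theorem \ref{decomp}(1) should be regarded as a variant of their result. Roots of unity are considered in that setting in \cite{Po,TY}. To our knowledge Theorem \ref{main} is new at non-trivial roots of unity, in positive characteristic with $q\neq1$, and over $\cZ$.

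\section{Proof of Theorem \ref{main}}

\subsection{Digression on the Fourier transform}\label{digr}
For a monodromic complex $A$ on a complex vector bundle $W$,
\begin{equation}\label{FS}
\bF A=p_{2!}\bigl(p_1^*A\ten R_{\{\re\langle\,,\rangle\le0\}}\bigr)[\on{rk}W].
\end{equation}
We use the following properties \cite[\S3.7, 5.5.5, 10.3.18]{KS}.
\begin{itemize}
\item[(F1)] $\bF$ is a $t$-exact equivalence. Its square is the pull-back by $-1$, which a half turn identifies with the identity. It commutes with external products, extension of scalars, and direct and inverse images along the base. It exchanges restriction to a subbundle with $!$-direct image along the dual projection.
\item[(F2)] Up to shift, $\bF A$ is the restriction of $R\Gamma_{\{\re\langle\,,\rangle\ge0\}}(p_1^*A)$, that is of $\phi_{\langle\,,\rangle}(p_1^*A)$, to $0\x W^*$.
\item[(F3)] The singular supports of $A$ and $\bF A$ agree under $T^*W\simeq T^*W^*$.
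\end{itemize}
The functor $M\mapsto\cS_M$ is fully faithful and preserves injections and surjections. Subquotients of $q$-equivariant or monodromic perverse sheaves have the same property.

By (F3) we can write points of $\SSu(A)$ and of $\SSu(\bF A)$ in the same way, as quadruples $(x,v,y,\xi)$ with $\xi\in(\CC^d)^*$. The base point is $(x,v)$ for $A$ and $(y,v)$ for $\bF A$. For a $q$-equivariant sheaf the moment map vanishes on the singular support:
\begin{equation}\label{moment}
[x,y]+v\xi=0 .
\end{equation}
Two matrices whose commutator has rank at most one are simultaneously triangularizable \cite{Gu}. We note two consequences of \eqref{moment}.
\begin{itemize}
\item[(a)] Split $\CC^d$ into sums of generalized eigenspaces of $y$. Then the diagonal blocks $(x_i,v_i,y_i,\xi_i)$ satisfy \eqref{moment}, and $\bigoplus x_i$ has the same eigenvalues as $x$. Indeed, the projectors are polynomials in $y$, so they are triangular together with $x$ and $y$.
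\item[(b)] If $(y,v)\in U_d$, then $\xi=0$ and $[x,y]=0$. Indeed, in an eigenbasis of $y$ we have $v_a\xi_a=0$ and $v_a\ne0$.
\end{itemize}
If $x$ is nilpotent in (b), then $x=0$. So for $A\in\cC_\bd$ the sheaf $\bF A$ is a shifted local system on $U_\bd$. Dividing it by $s_\bd^*\cE_q$ gives a representation $\Mon(A)$ of $B_\bd$. The functor $\Mon$ is exact.

Let $\g^+_\bd\subset\g_\bd$ be the open set where, for $i<j$, every eigenvalue of $y_i$ has smaller real part than every eigenvalue of $y_j$. Its $G_d$-saturation is an open set $D\simeq G_d\x^{G_\bd}\g_\bd^+$ in $\g_d$. The corresponding configurations of distinct eigenvalues form a connected set with fundamental group $B_\bd\subset B_d$. On $\g^+_\bd\x\CC^d$ the ratio $s_d/s_\bd$ is a product of differences of eigenvalues, each with positive real part. It thus has a canonical logarithm, and
\begin{equation}\label{factor}
s_d^*\cE_q\simeq s_\bd^*\cE_q\quad\text{on }\ \{s_\bd\neq0\}\cap(\g_\bd^+\x\CC^d).
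\end{equation}

Let $J_\bd$ be the extension by zero of $s_\bd^*\cE_q[\dim U_\bd]$ from $\{s_\bd\ne0\}$. It is perverse, it commutes with extension of scalars, and it maps onto $\cS_{\rm triv}$. Let $\bF'$ denote the Fourier transform in $v$.

\begin{Lem}\label{hess}
Over any $R$, the sheaf $\bF J_d$ has the form described in Proposition \ref{delta}(3). In particular it is supported on $\{x\in\cN_d,\ xv=0\}$, and $\bF J_\bd$ and $\delta_\bd$ lie in $\cC_\bd$.

The sheaf $\bF'\bF J_d$ is the $*$-extension of a rank one local system on the open orbit $\{x\text{ regular},\ \xi|_{\ker x}\ne0\}$ of $\cN_d\x(\CC^d)^*$. Its monodromy around $\xi|_{\ker x}=0$ is $q^{-d}$.
\end{Lem}

\begin{proof}
Over the variety of complete flags $F_\bullet$ consider the bundle of pairs $(y,v)$ with $v\in F_1$ and $yF_i\subset F_{i+1}$. In an adapted basis $s_d$ is a non-zero multiple of $v_1^d\prod_iy_{i+1,i}^{d-i}$. The set $\{s_d\ne0\}$ in this bundle maps isomorphically onto $\{s_d\ne0\}\subset\g_d\x\CC^d$. So $J_d$ is the direct image, along the flag variety, of a sheaf which on each fiber is an external product. The factors are constant sheaves in the $y_{ij}$ with $i\le j$, extensions by zero of rank one local systems in $v_1$ and the $y_{i+1,i}$, and delta-sheaves in the other coordinates.

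In one variable, $\bF$ takes the $!$-extension of $\cE_c[1]$ to the $*$-extension of $\cE_{c^{-1}}[1]$. Hence the transform in $y$ lives on strictly upper triangular $x$ and is a $*$-extension from the set where all $x_{i,i+1}\ne0$. On that set $x$ is regular and determines the flag. This proves the first claim. Transforming also in $v$ proves the second.
\end{proof}

\begin{Lem}\label{quadratic}
For $A\in\cC_d$, the element $(1-q)(\sigma_i-1)(q\sigma_i+1)$ acts by zero on $\Mon(A)$.
\end{Lem}

\begin{proof}
Restrict $\bF A$ to the slice
$$y=\begin{pmatrix}a&1\\c&-a\end{pmatrix}\oplus\on{diag}(3,\dots,d),\qquad v=(1,0,1,\dots,1),$$
near $a=c=0$, and call the result $F$. Off the curves $c=0$ and $c=-a^2$ it is a local system $N$ with fiber $\Mon(A)$, which we place in degree zero. The monodromies around the two curves are $q$ and a conjugate $\sigma$ of $\sigma_i$.

At $a=c=0$, equation \eqref{moment} and (a) give $\xi=0$ and $x\in\CC E_{12}$. So the slice is non-characteristic, and the fiber of $\SSu(F)$ at the origin lies in $\CC\,dc$. Near the origin, $\SSu(F)$ therefore contains no non-zero multiple of $da$. Let $\Delta=\{|c|\le\eps\}$ with $\eps$ small. By \cite[5.4.4, 5.4.5]{KS} the relative cohomology $H^1(\Delta,\{\eps\};F_a)$ is constant on the whole disc $|a|^2<\eps$.

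For $a\ne0$ let $j$ be the inclusion of $\Delta\setminus\{0,-a^2\}$. The map
$$H^1(\Delta,\{\eps\};j_!N)\to H^1(\Delta,\{\eps\};j_*N)$$
factors through the group above. Its image is thus fixed by the monodromy around $a=0$.

Take loops $\gamma_1,\gamma_2$ around $0$ and $-a^2$ such that $\gamma=\gamma_2\gamma_1$ is the boundary. The target is the group of $1$-cocycles $f$ on $\langle\gamma_1,\gamma_2\rangle$. The image consists of those with $f(\gamma_k)\in\on{im}(\gamma_k-1)$. When $a$ turns once, $-a^2$ turns twice, so the monodromy is conjugation by $\gamma^{\pm2}$. Take $f(\gamma_1)=0$ and $f(\gamma_2)=(\sigma-1)m$ for any $m$. Then
$$0=f(\gamma^2\gamma_1\gamma^{-2})=(1-q)f(\gamma^2)=(1-q)(1+q\sigma)(\sigma-1)m .$$
\end{proof}

\subsection{A reformulation of Theorem \ref{main}}
For $A\in\cC_\bd$, forget the flag and view $\tA$ as a sheaf in the variables $(x,u,v)\in\g_d\x\CC^*\x\CC^d$. Put $\Psi A=\psi_u\tA$. This is an exact functor $\cC_\bd\to\cC_d$. By proper base change,
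$$\pi_*\cL=\bigoplus_\bd\Psi(\delta_\bd)\ten E^\bd .$$
Let $W_\bd$ be the set of maps $w:\{1,\dots,d\}\to\{1,\dots,n\}$ taking each value $i$ exactly $d_i$ times.

\begin{Thm}\label{reform}
Let $A\in\cC_\bd$.
\begin{enumerate}
\item There are a natural $B_\bd$-equivariant map $\eta:\Mon(A)\to\Mon(\Psi A)$ and braids $b_w$, $w\in W_\bd$, such that $\sum b_w\eta:\bigoplus_w\Mon(A)\to\Mon(\Psi A)$ is bijective.
\item If $\bF A$ is the Goresky--MacPherson extension of its restriction to $U_\bd$, then $\bF\Psi A$ is the Goresky--MacPherson extension of its restriction to $U_d$.
\end{enumerate}
\end{Thm}

Let us deduce Theorem \ref{main}. Over $\cZ$ the module $\Mon(\Psi\bF J_\bd)$ is free by (1), so it satisfies \eqref{hecke} by Lemma \ref{quadratic}. By extension of scalars the same holds over $R$. Hence it holds for the quotient $\Mon(\Psi\delta_\bd)$. By (1), $\eta$ induces a surjection
$$H_d\ten_{H_\bd}R\to\Mon(\Psi\delta_\bd).$$
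Both sides are free of rank $|W_\bd|$, so it is bijective. By (2), $\bF\Psi\delta_\bd\simeq\cS_{H_d\ten_{H_\bd}R}$. Now use \eqref{tensor}. The claim about endomorphisms holds because $M\mapsto\bF\cS_M$ is fully faithful.

\subsection{}\label{homog}
To prove Theorem \ref{reform} we treat $u$ as one more Fourier variable. Let $j$ be the inclusion of $\{u\ne0\}$ in $\g_d\x\CC\x\CC^d$. The perverse sheaves $j_!\tA$ and $j_*\tA$ are monodromic in $(x,u)$. Let $\cK_!$ and $\cK_*$ be their Fourier transforms for the pairing $\tr(xy)-ut$. They are sheaves in the variables $(y,t,v)$.

If $y$ has eigenvalues $\lambda_1,\dots,\lambda_d$, put $t_w(y)=\sum_aw(a)\lambda_a$. On the singular support of $\cK_!$ or $\cK_*$ the matrix $x$ has the eigenvalues of $uz$. Moreover \eqref{moment} holds, and $\tr(xy)=ut$ because the sheaves are monodromic. Triangularizing $x$ and $y$ we find that
\begin{equation}\label{ss}
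u=0\qquad\text{or}\qquad t=t_w(y)\ \text{ for some }w\in W_\bd .
\end{equation}
Here $u$ is the $dt$-component of the covector. By (b), over $U_d$ the singular support lies in the union of the zero section and the conormal bundles of the local branches $t=t_w(y)$.

Let $\Omega=\{(y,t,v):\re t>\re t_w(y)\text{ for all }w\}$, and let $p(y,t,v)=(y,v)$.

\begin{Lem}\label{far}
Both $\cK_!$ and $\cK_*$ are naturally isomorphic to $p^*\bF\Psi A[1]$ on $\Omega$.
\end{Lem}

\begin{proof}
Let $\cB$ be $j_!\tA$ or $j_*\tA$. The fibers of $p|_\Omega$ are half-planes. So by \eqref{ss} we have $\bF\cB|_\Omega=p^*K[1]$ for some $K$.

Let $\cB_0$ be the specialization of $\cB$ along $\{u=0\}$. It is obtained by pulling $\cB$ back under $u\mapsto\eps u$ for real $\eps>0$, extending by $*$, and restricting to $\eps=0$. By (F1), $\bF\cB_0$ is obtained in the same way from $\bF\cB$ and $t\mapsto t/\eps$. Near any point with $t=1$ we have $(y,t/\eps,v)\in\Omega$ for small $\eps$. Hence $\bF\cB_0|_{t=1}=K[1]$.

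On the other hand, for $u\ne0$ the sheaf $\cB_0$ is locally constant in $u$, with fiber $\Psi A[1]$. It is the $!$-extension, respectively the $*$-extension, of this restriction \cite[4.2.3, 8.6.3]{KS}. Cut the $u$-plane along a half-line. Then $\cB_0$ becomes an extension of two complexes $\Psi A[1]\boxtimes C$ and $\Psi A[1]\boxtimes C'$. In the first case $C=R_{(0,\infty)}$ and $C'=R_{\CC\setminus[0,\infty)}$. In the second case $C=R_{(-\infty,0]}[-1]$, and $C'$ is the $*$-extension of the constant sheaf on $\CC\setminus(-\infty,0]$.

The stalk at $t=1$ of the transform in $u$ is $R\Gamma_c(\{\re u\ge0\},-)[1]$. In both cases it equals $R$ for $C$ and $0$ for $C'$. So $K=\bF\Psi A$.
\end{proof}

Let $t_0$ be the invariant holomorphic function on $D$ which equals $\tr(zy)$ on $\g_\bd^+$. By the rearrangement inequality, $t_0(y)$ has strictly larger real part than all the other values $t_w(y)$.

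\begin{Lem}\label{van}
Let $\cB$ be any monodromic perverse extension of $\tA$. Identify the graph $\{t=t_0(y)\}$ with $G_d\x^{G_\bd}(\g^+_\bd\x\CC^d)$. Then $\phi_{t-t_0}(\bF\cB)$ is naturally isomorphic to the $q$-equivariant perverse sheaf induced by the restriction of $\bF A$ to $\g_\bd^+\x\CC^d$.
\end{Lem}

\begin{proof}
Both sides are perverse, so we may ignore shifts. Call a complex \emph{negligible} if it is a pull-back under $p$. Such complexes are killed by $\phi_{t-t_0}$. Complexes supported on $u=0$ have negligible transforms, so we may assume $\cB=j_!\tA$.

\emph{Step 1.} Let $A_1=\tA|_{u=1}$ and $h=\tr(xy)-t$. Substitute $ux$ for $x$ in \eqref{FS}. Then $\bF\cB$ is the $!$-integral of $A_1$ over $\{(x,u):u\ne0,\ \re uh\le0\}$. The integral over all $(x,u)$ with $u\neq0$ is negligible. The complement $\{\re uh>0\}$ is a bundle of open half-planes over $\{x:h\ne0\}$. So we may replace $\bF\cB$ by the integral of $A_1$ over $\{x:h\ne0\}$, and then by its integral over the hyperplane $\{x:h=0\}$.

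\emph{Step 2.} Extend $A_1$ by zero to $\mathbb P(\g_d\oplus\CC)\x\CC^d$ and pull it back to
$$I=\{([x:u],y,t,v):\ y\in D,\ \tr(xy)=ut\}.$$
The last integral is the direct image of this sheaf under the proper projection to $(y,t,v)$. So we can take vanishing cycles on $I$.

The map $I\to\mathbb P(\g_d\oplus\CC)\x\CC^d$ is smooth. Hence the vanishing cycles are supported where $dt-dt_0$ vanishes along its fibers, that is, where $dt-dt_0$ is proportional to $u\,dt-\tr(x\,dy)$. This means $u\ne0$ and $x/u=\nabla t_0(y)$, and this locus projects isomorphically onto the graph. It remains to find the vanishing cycles of $A_1$ for the function $\tr(xy)-t_0(y)$ along $x=\nabla t_0(y)$.

\emph{Step 3.} By equivariance we may restrict to $x=z+x'$ with $x'\in\cN_\bd$. Since $\nabla t_0=z$ on $\g^+_\bd$, the support becomes $\{x'=0,\ y\in\g_\bd^+\}$. Near it write $y=y'+y''\in\g_\bd\oplus\g_\bd^\perp$. Our function is
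$$\tr(x'y')+g(y',y''),\qquad g=\tr(zy')-t_0(y'+y'').$$
For each $y'$, the point $y''=0$ is critical for $g$, with value $0$. It is non-degenerate. Indeed, the derivative of $\nabla t_0$ takes $[m,y']$ to $[m,z]$, and both $\on{ad}y'$ and $\on{ad}z$ are invertible on $\g_\bd^\perp$.

By the Morse lemma with parameters and the Thom--Sebastiani theorem, $g$ contributes only a shift and the orientation local system of its Hessian. This local system is canonically trivial: $g$ vanishes for block upper triangular $y''$, so these form a maximal isotropic subbundle. What is left is $\phi_{\tr(x'y')}(A)|_{x'=0}$, which is $\bF A$ by (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{reform}]
(1) For $(y,v)\in U_d$ the restriction of $\cK_!$ to the $t$-line is a shifted perverse sheaf with singularities at the points $t_w(y)$. By Lemma \ref{far}, its fiber for $\re t\gg0$ is the fiber of $\bF\Psi A$. Its compactly supported cohomology vanishes by (F1), because $j_!\tA$ is zero on $u=0$.

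Suppose that the $t_w(y)$ have distinct imaginary parts. Map the vanishing cycles at $t_w(y)$ to the fiber at $\re t\gg0$ by the variation, followed by transport along the horizontal ray. Call this map $\on{var}_w$. The two-term complex given by $\sum_w\on{var}_w$ computes the compactly supported cohomology. So $\sum_w\on{var}_w$ is bijective.

For $y\in D$ the ray from $t_0(y)$ meets no other singular point. So the map $\on{var}$ at $t_0$ is defined on all of $U_d\cap(D\x\CC^d)$. By Lemma \ref{van} and \eqref{factor}, it is a $B_\bd$-equivariant map $\eta:\Mon(A)\to\Mon(\Psi A)$.

Now fix $c\in\RR^d$ with distinct entries such that the numbers $\sum_aw(a)c_a$ are distinct. Let $v=(1,\dots,1)$ and $y=\on{diag}(\alpha+\sqrt{-1}\,c)$, where $\alpha$ runs over $\RR^d$. This family lies in $U_d$, and the imaginary parts of the $t_w$ are constant on it. So each $\on{var}_w$ is a map of local systems on the contractible space $\RR^d$. Given $w$, take $\alpha=(w(1),\dots,w(d))$. There $y\in D$ and $t_w=t_0$, so $\on{var}_w=\eta$. Transport to the base point gives the braids $b_w$.

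(2) Let $Z$ be the complement of $U_d$. Suppose that $\bF\Psi A$ has a non-zero quotient supported on $Z$. The largest such quotient is ${}^pH^0$ of the restriction to $Z$, and its formation is local and commutes with smooth pull-back. By Lemma \ref{far}, $\cK_!$ then has a non-zero quotient $\bF\cB$ supported on $p^{-1}(Z)$.

Being a non-zero quotient of $j_!\tA$, the sheaf $\cB$ is non-zero on $\{u\ne0\}$. There it equals $\widetilde{A'}$ for a non-zero quotient $A'$ of $A$. Lemma \ref{van} gives $\Mon(A')=0$. So $\bF A'$ is a quotient of $\bF A$ which vanishes on $U_\bd$, a contradiction. The same argument with $j_*\tA$ and $\cK_*$ excludes subobjects supported on $Z$.
\end{proof}

\section{Proofs of Theorem \ref{decomp} and Proposition \ref{delta}}

Theorem \ref{decomp}(2) follows at once from Theorem \ref{main} and \eqref{young}, with $\mathcal T_\bP=\bF\cS_{\rho(\bP)}$. For the other statements we need a family of exact functors on $\cC_d$.

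\subsection{Digression on restriction}\label{res}
In this section $\bd$ may have any number of parts. Let $A\in\cC_d$. Pull $\bF A$ back under $(y,v)\mapsto(z+y,v)$, where $y\in\g_\bd$ has all eigenvalues of modulus less than $1/2$. Since $z+y\in\g_\bd^+$, the result is a shift of a $q$-equivariant perverse sheaf. Its singular support is obtained from $\SSu(\bF A)$ by deleting the off-diagonal blocks of $x$.

On this singular support $x$ is nilpotent by (a), and so $\tr(xy)=0$ by triangularization. The sheaf is therefore locally constant under dilations of $y$, and it extends uniquely to a monodromic perverse sheaf on $\g_\bd\x\CC^d$. By (F3) the extension is $\bF(\Res A)$ for an object $\Res A\in\cC_\bd$. The functor $\Res$ is exact.

Theorem \ref{main}, in weight $(1,\dots,1)$, shows that $\bF\cS_{H_d}\in\cC_d$. Passing to quotients, $\bF\cS_M\in\cC_d$ for every $M$. By \eqref{factor},
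\begin{equation}\label{resS}
\Res\bF\cS_M\simeq\bF\cS_{M|H_\bd},\qquad\Res\bF J_d\simeq\bF J_\bd .
\end{equation}
As $H_d$ is free over $H_\bd$, we also get $\bF\cS_M\in\cC_\bd$ for every $H_\bd$-module $M$.

A \emph{marked composition} $\beta$ is a composition $\bd$ with positive parts, each of which is declared even or odd. Let $\chi_\beta$ be the character of $H_\bd$ which is trivial on the even factors and sign on the odd ones. For $B\in\cC_\bd$, apply $\bF'$ in the even blocks. Then take the stalk, placed in degree zero, at a point of the open $G_\bd$-orbit. This orbit consists of the points where $v_i$ is cyclic for $x_i$ in the odd blocks and $\xi_i$ is cyclic in the even blocks. We get an exact functor $\Phi'_\beta$ to $R$-modules. Put $\Phi_\beta=\Phi'_\beta\circ\Res$.

Let $\Sigma$ be the variety of solutions of \eqref{moment} with $x$ nilpotent. It is the union of the conormal bundles to the orbits in $\cN_d\x\CC^d$. Let $\Sigma_\beta\subset\Sigma$ be the subset where the generalized eigenspaces of $y$ have dimensions $d_i$, with $v_i$ cyclic for $x_i$ in the odd blocks and $\xi_i$ cyclic in the even blocks.

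\begin{Lem}\label{weights}
The closures of the $\Sigma_\beta$ are the irreducible components of $\Sigma$. For $A\in\cC_d$ we have $\Phi_\beta(A)\ne0$ if and only if $\Sigma_\beta\subset\SSu(A)$. In particular, an object killed by all the $\Phi_\beta$ is zero.
\end{Lem}

\begin{proof}
By \eqref{moment}, $\xi_ix_i^mv_i=-\tr(x_i^m[x_i,y_i])=0$ for all $m$. So if one of $v_i,\xi_i$ is cyclic, the other is zero. Then $y_i$ commutes with the regular nilpotent $x_i$ and has a single eigenvalue. Cyclicity is an open condition, so this also applies to the clusters of eigenvalues at nearby points of $\Sigma$. Hence $\Sigma_\beta$ is open in $\Sigma$.

It is non-empty. Indeed, take $y=z$ and any diagonal blocks as above. The off-diagonal blocks are then uniquely determined by
\begin{equation}\label{offdiag}
y_ix_{ij}-x_{ij}y_j=v_i\xi_j .
\end{equation}
Call such a point $p_\beta$.

Marked compositions up to reordering are pairs of partitions. So we have as many disjoint non-empty open sets $\Sigma_\beta$ as there are components of $\Sigma$. Each of them is therefore dense in one component and meets no other.

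By (F3) and the description of singular supports in \ref{res}, $\Phi_\beta(A)\ne0$ if and only if $p_\beta\in\SSu(A)$. Finally, $\SSu(A)$ is Lagrangian, hence a union of components of $\Sigma$.
\end{proof}

\subsection{The generic case}\label{generic}
Let $R$ be a field. Stabilizers are connected, so an orbit carries at most one irreducible $q$-equivariant local system, and it has rank one. Suppose that it exists and that $\CC^d=V'\oplus V''$ is an $x$-stable decomposition with $v\in V'$. The scalars on $V''$ fix $(x,v)$, so
\begin{equation}\label{split}
q^{\dim V''}=1 .
\end{equation}

Now let $(R,q)$ be generic. Then no Jordan block can split off in this way. A block splits off if its $\mu_i$ is zero. One also splits off if two consecutive blocks have $\nu_i=\nu_{i+1}$: replace $g_i$ by $g_i+g_{i+1}$. The same holds if $\mu_i=\mu_{i+1}$: replace $g_{i+1}$ by $g_{i+1}+x^{\nu_i-\nu_{i+1}}g_i$. Only the orbits $\cO_\bP$ remain.

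The sheaves $\bF\cS_{\rho(\bP)}$ are distinct simple objects of $\cC_d$, one for each partition of $d$. So they are all the simple objects, and
$$\bF\cS_{\rho(\bP)}\simeq\IC_{\tau(\bP)}$$
for a permutation $\tau$ of the partitions. Theorem \ref{decomp}(1) follows from Theorem \ref{main} once we know that $\tau$ is the identity.

We first claim that
\begin{equation}\label{mult}
\dim\Phi'_\beta(\bF\cS_M)=\text{the multiplicity of $\chi_\beta$ in $M$.}
\end{equation}
It suffices to treat one block, of size $b$. Then $\Phi'_\beta$ is non-zero on exactly one simple object, and on it the dimension is one. Note that $\Mon$ kills no simple object, so an object with one-dimensional $\Mon$ is simple.

For an even block, Lemma \ref{hess} shows that the object in question is $\bF J_b$, which has trivial monodromy. For an odd block, apply Lemma \ref{hess} to the dual space and to $q^{-1}$. It shows that the $*$-extension $B$ from the open orbit of $\cN_b\x\CC^b$ satisfies $\bF B=\bF'J^\vee$, where $J^\vee$ is the analogue of $J_b$ on $\g_b\x(\CC^b)^*$. Over a regular diagonal $y$, the sheaf $J^\vee$ is an external product of rank one sheaves on lines. So $\Mon(B)$ is one-dimensional, and $B$ is the object in question. For $b\ge2$ its support differs from that of $\bF J_b$, so $\Mon(B)$ is the sign character. This proves \eqref{mult}.

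Fix $\bP$ with coordinates \eqref{frob}. Let $\beta$ have the odd parts $\mu_i$, and the non-zero $\nu_j$ as its even parts. The diagram of $\bP^t$ is built by adding in turn vertical strips of lengths $\mu_i$ and horizontal strips of lengths $\nu_i$. By Pieri's rule, $\chi_\beta$ occurs in $\rho(\bP)$. By \eqref{mult} and Lemma \ref{weights}, the base point $(x,v)$ of $p_\beta$ lies in the closure of $\cO_{\tau(\bP)}$.

Let $r_{2k}$ be the largest dimension of a $\CC[x]$-submodule generated by $k$ vectors. Let $r_{2k+1}$ be the same for $v$ together with $k$ vectors. These functions are lower semicontinuous. On the orbit $(\mu;\nu)$ they are the partial sums of $\mu_1,\nu_1,\mu_2,\nu_2,\dots$, because $x$ has Jordan type $(\nu_i+\mu_{i+1})$ on $\CC^d/\CC[x]v$ \cite[2.5]{AH}.

We estimate them at $p_\beta$. Let $z_i$ and $z'_j$ be the eigenvalues of $z$ on the odd and even blocks. In the $j$-th even block choose $f_j$ such that $\xi_jx_j^mf_j$ is $1$ for $m=\nu_j-1$ and $0$ otherwise. By \eqref{offdiag},
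$$x^{\nu_j}f_j=\sum_i\frac{v_i}{z_i-z'_j},\qquad v=\sum_iv_i .$$
Cauchy determinants are non-zero, also with a column of ones. By Nakayama's lemma, the first $k$ vectors $x^{\nu_j}f_j$ generate a submodule of the odd part that maps onto the first $k$ odd blocks. With $v$ added, it maps onto the first $k+1$. Moreover $f_1,\dots,f_k$ generate the first $k$ even blocks modulo the odd part.

Hence $r_k(\cO_{\tau(\bP)})\ge r_k(x,v)\ge r_k(\cO_\bP)$ for all $k$. Summing over $\bP$ forces equality, so $\tau(\bP)=\bP$. This proves Theorem \ref{decomp}(1).\qed

\subsection{Proof of Proposition \ref{delta}}
Part (1) is clear.

For (3), note that $J_\bd$ is simple over $\mathbb Q(q)$ by \ref{generic}. So the kernel of $J_\bd\to\cS_{\rm triv}$ is torsion. But non-zero elements of $\cZ$ act injectively on $J_\bd$, because extension by zero from $\{s_\bd\neq0\}$ is $t$-exact. Hence $\delta_\bd=\bF J_\bd$, and Lemma \ref{hess} applies.

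For (2), the sheaf $\delta_d$ is simple, and on its open orbit $xv=0$ and $v\ne0$. So $v$ spans the kernel of one Jordan block. By \eqref{split} the other blocks have sizes divisible by $e$, and there are none if $e=\infty$. It is therefore enough to show that $x^e=0$ on $\SSu(\delta_d)$ when $e$ is finite.

By \eqref{resS}, $\Phi_\beta(\delta_d)$ is a tensor product over the parts of $\beta$. An odd part $b\ge2$ contributes zero, since $xv=0$ on the support of $\delta_b$.

Suppose that an even part $b\ge e$ contributes a non-zero factor. By Lemma \ref{hess}, $\bF'\bF J_b$ has rank one on the open orbit and has no subobject supported off it. So its map onto $\bF'\delta_b$ is injective, and $J_b=\cS_{\rm triv}$. By \eqref{resS} the same is true for $J_e\boxtimes J_{b-e}$, so $J_e$ is simple. This contradicts Lemma \ref{hess}, since a $*$-extension with trivial monodromy around a divisor is not simple.

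Thus if $\Sigma_\beta\subset\SSu(\delta_d)$, the odd parts of $\beta$ equal $1$ and the even parts are less than $e$. By \eqref{offdiag}, $x$ then kills the sum of the odd blocks, and $x^{e-1}$ kills the quotient by this sum. So $x^e=0$.\qed

\subsection{The case $R=\cZ$}
Put $\cF=\pi_*\cL=\bF\cS_{E^{\ten d}}$. The quantum symmetric and exterior powers $\on{Sym}^b_qE$ and $\Lambda^b_qE$ are free $\cZ$-modules. They are the largest torsion-free quotients of $E^{\ten b}$ on which $H_b$ acts by the trivial and the sign character.

\begin{Lem}\label{stalks}
As a module over $\Sch$,
$$\Phi_\beta(\cF)\simeq\bigotimes_iN^{(i)},$$
where $N^{(i)}=\on{Sym}_q^{d_i}E$ for the even parts and $N^{(i)}=\Lambda_q^{d_i}E$ for the odd parts.
\end{Lem}

\begin{proof}
Consider the additive functor $\theta(M)=\Phi'_\beta(\bF\cS_M)$ on $H_\bd$-modules. It preserves injections and surjections, and $\Phi_\beta(\cF)=\theta(E^{\ten d})$ by \eqref{resS}.

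We have $\theta(H_d)=\Phi_\beta\Psi\bF J_{(1,\dots,1)}$. This expression commutes with derived extension of scalars, and over every field it lies in degree zero. So $\theta(H_d)$ is a projective $\cZ$-module, and so is its summand $\theta(H_\bd)$. By \eqref{mult} over $\mathbb Q(q)$, the module $\theta(H_\bd)$ has rank one, hence is free, and $H_\bd$ acts on it from the right by $\chi_\beta$.

The natural map $\theta(H_\bd)\ten_{H_\bd}M\to\theta(M)$ is surjective, and it is bijective over $\mathbb Q(q)$. If $M$ is torsion-free, so is $\theta(M)$. Hence $\theta(E^{\ten d})$ is the quotient of $\chi_\beta\ten_{H_\bd}E^{\ten d}$ by its torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decomp}(3)]
Number $\pnd$ as $\bP^1,\bP^2,\dots$ so that the transposed partitions increase lexicographically. Let $e_i\in\Sch$ be the projector onto the highest weight of $V(\bP^i)$. Let $I_i$ be the two-sided ideal generated by the $e_j$ with $j>i$. Then $I_0=\Sch$, and $V(\bP^i)$ is the dual of the free $\cZ$-module $e_i(\Sch/I_i)$.

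Let $N$ be an $\Sch$-module in any $\cZ$-linear abelian category, and let $N_i\subset N$ be the annihilator of $I_i$. The action gives a canonical map
\begin{equation}\label{gr}
N_i/N_{i-1}\to e_iN_i\ten V(\bP^i).
\end{equation}
This construction commutes with exact $\cZ$-linear functors. We take $N=\cF$ and put $\cI_{\bP^i}=e_i\cF_i$. By Lemma \ref{weights}, it suffices to prove that \eqref{gr} is bijective for $N=\Phi_\beta(\cF)$.

Over any field and for any $q$, a tensor product of quantum symmetric and exterior powers has a filtration by dual Weyl modules \cite{Do1,Do2}. For a module with such a filtration \eqref{gr} is bijective, and $\dim N_i$ depends only on the character. By Lemma \ref{stalks} this applies to every fiber of $N$ over $\on{Spec}\cZ$.

So the map $N\to N^{\oplus m}$ given by $\cZ$-generators of $I_i$ has constant rank. Its kernel $N_i$ is therefore a direct summand over $\cZ$ and commutes with base change. Now \eqref{gr} is a map of projective modules which is bijective on all fibers, hence bijective.

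We also see that $\Phi_\beta(\cI_{\bP^i})=e_iN_i$ is projective. The $\Phi_\beta$ are $t$-exact, commute with derived extension of scalars, and together detect zero objects. So $\cI_\bP$ is flat, and the filtration survives every specialization. In a generic specialization, comparing isotypic components with part (1) identifies $\cI_\bP$ with $\IC_\bP$.
\end{proof}

\subsection{Acknowledgments}
The plan of proving an isomorphism after Fourier transform, on a regular locus, is that of \cite{BG}. The study of the Fourier transform of nearby cycles by Picard--Lefschetz theory is due to M.~Grinberg \cite{Gr}; see \cite{GVX} for twisted coefficients. The functors $\Mon$, $\Psi$ and $\Res$ are topological counterparts of the KZ functor of \cite{GGOR} and of the functors of \cite{BE}. The Lagrangian $\Sigma$ and its components were studied in \cite{GG,FG}.

\end{document}
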